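\documentclass[a4paper,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\renewenvironment{proof}
{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{The Radius and the Diameter of the Flip Graph of the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the flip graph of all unlabelled $n$-vertex triangulations of the sphere, with loops and multiple edges allowed. We prove that its radius is $4n-o(n)$ and that Wagner's canonical triangulation is asymptotically a center. We also prove that its diameter lies between $5n-O(\log n)$ and $\frac{52n}{7}$. Hence the diameter exceeds every lower bound obtainable by counting common edges, and it is smaller than every upper bound obtainable through a canonical triangulation.
\end{abstract}

\section{Introduction} \label{se:introduction}

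A {\em triangulation} is a connected multigraph drawn without crossings on the sphere so that each face is bounded by a closed walk of three edges. Two triangulations are the same if an orientation-preserving homeomorphism maps one to the other; in particular, vertices carry no labels. Each face has three {\em corners} and three {\em sides}, although two corners may lie at the same vertex and two sides may belong to the same edge. A triangulation with $n$ vertices has $3n-6$ edges and $2n-4$ faces. It is {\em simple} if it has neither loops nor multiple edges.

Suppose that an edge separates two distinct faces. These form a quadrilateral with corners $p,q,r,s$, not necessarily at distinct vertices, in which the edge is the diagonal $pr$. To {\em flip} the edge is to replace it with the diagonal $qs$. We denote by ${\cal M}_n$ the graph whose nodes are the $n$-vertex triangulations and whose edges are the flips, and by ${\cal G}_n$ its subgraph induced by the simple triangulations. The {\em eccentricity} of a node is its largest distance from another node. The {\em radius} and the {\em diameter} are the smallest and the largest eccentricity.

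Wagner~\cite{wagner} proved that ${\cal G}_n$ is connected by transforming every simple triangulation into the {\em canonical triangulation} $\Delta_n$, the simple triangulation in which two vertices are adjacent to all the others. Later upper bounds on the diameter of ${\cal G}_n$ follow the same route~\cite{komuro,mno}, down to the bound $5n-23$ of Cardinal et al.~\cite{cardinal}. In their survey, Bose and Verdonschot~\cite{bv} raise the possibility that $\Delta_n$ is a poor meeting point; the best bound that any fixed meeting point can give is twice the radius. On the other side, Frati~\cite{frati} obtained the lower bound $\frac{7n}{3}-34$ by counting the edges that two triangulations can have in common. An argument of this kind can never give more than $3n-6$.

The graph ${\cal M}_n$ is the version used in topology and in probability; see~\cite{budzinski,dp,negami}. It is the modular flip graph of the sphere with $n$ unlabelled punctures. Disarlo and Parlier~\cite{dp} showed that its diameter is $\Theta(n)$. Their lower bound comes from counting triangulations. Their upper bound argument raises the degree of one vertex as far as possible and spends about $12n$ flips. Leading constants are known for polygons~\cite{stt} and for some other surfaces with many boundary vertices~\cite{pp}, but we know of no such result for the sphere. We determine the leading constant of the radius.

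\begin{theorem} \label{th:radius}
For every $n\geq 4$, the eccentricity of $\Delta_n$ in ${\cal M}_n$ is at most $4n-10$. Every node of ${\cal M}_n$ has eccentricity at least $4n-O\big(\frac{n\log\log n}{\log n}\big)$. Thus the radius of ${\cal M}_n$ is $4n-o(n)$.
\end{theorem}

So no fixed meeting point yields a bound on the diameter below $8n-o(n)$. Our second theorem shows that neither of the two classical methods can give the right constant for ${\cal M}_n$. Logarithms are to base two.

\begin{theorem} \label{th:diameter}
For every $n\geq 4$, the diameter of ${\cal M}_n$ is at least $5n-2\lceil\log n\rceil-16$ and at most $\frac{52n}{7}$.
\end{theorem}

Both theorems remain true if mirror images are identified, since the lower bounds do not use the orientation. They concern ${\cal M}_n$ only: we do not improve the known bounds on the diameter of ${\cal G}_n$.

\section{Proof of the Lower Bounds} \label{se:lower}

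A sequence of flips does not alter the vertex set. As in~\cite{frati}, we can therefore look at the role that a vertex plays in the last triangulation of the sequence and follow that vertex back to the first one. We then use a quantity that grows by at most one per flip, in the spirit of the volume argument of Sleator, Tarjan, and Thurston~\cite{stt}.

For a triangulation $G$ and a set $X$ of vertices, let $\Phi_X(G)$ be the number of edges with both ends in $X$, loops included, minus the number of faces with no corner in $X$. Then $\Phi_\emptyset(G)=-(2n-4)$, and adding a vertex $v$ to $X$ changes $\Phi_X(G)$ by at most $2\deg_G(v)$.

\begin{lemma} \label{le:potential}
A flip changes $\Phi_X$ by $+1$, $0$, or $-1$ according to whether the new edge has more, as many, or fewer ends in $X$ than the old edge.
\end{lemma}

\begin{proof}
Only the diagonal and the two faces inside the quadrilateral are affected. Let the old and the new diagonal have $\alpha$ and $\beta$ ends in $X$, respectively. Before the flip, the diagonal and the two faces contribute $\beta-2$ to $\Phi_X$ if $\alpha=0$, they contribute $0$ if $\alpha=1$, and they contribute $1$ if $\alpha=2$. After the flip the same holds with $\alpha$ and $\beta$ exchanged. Hence nothing changes if $\alpha=\beta$. The contribution goes from $-1$ to $0$ if $(\alpha,\beta)=(0,1)$, and from $0$ to $1$ if $(\alpha,\beta)$ is $(0,2)$ or $(1,2)$. The remaining flips are the inverses of these.
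\end{proof}

For the diameter we need a second quantity, on which the flips that increase $\Phi$ make no progress. Given a vertex $x$ of $G$, define a multigraph $\Gamma_x(G)$ as follows. Its nodes are the vertices of $G$ other than $x$ and the faces of $G$ whose three corners all lie at $x$. Each edge of $G$ with no end at $x$ is an edge of $\Gamma_x(G)$. Further, each loop at $x$ gives an edge of $\Gamma_x(G)$, with one end for each side of the loop. To find that end, consider the face on that side and its corner opposite to the side. If the corner lies at a vertex $w\neq x$, the end is $w$; otherwise the end is the face itself.

\begin{lemma} \label{le:skeleton}
Let $x,u,v$ be distinct vertices, and let $\rho(G)$ be the distance between $u$ and $v$ in $\Gamma_x(G)$. If a flip transforms $G$ into $G'$, then $\rho(G)\leq\rho(G')+1$. If the flip increases $\Phi_{\{x\}}$, then $\rho(G)\leq\rho(G')$.
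\end{lemma}

\begin{proof}
Let the flip replace $pr$ with $qs$. We distinguish cases by the corners of the quadrilateral that lie at $x$, and we read the change of $\Phi=\Phi_{\{x\}}$ from Lemma~\ref{le:potential}.
\begin{itemize}
\item {\em No corner.} Then $\Phi$ is unchanged. The only new edge of $\Gamma_x$ is $qs$, and its ends were already joined by two sides of the quadrilateral. So $\rho$ drops by at most one.
\item {\em One corner.} If it is $q$ or $s$, then $\Gamma_x$ just loses the edge $pr$, and $\rho$ does not drop. Otherwise $\Phi$ decreases and $\Gamma_x$ gains the edge $qs$, whose ends were again joined by two sides.
\item {\em Two opposite corners.} One diagonal is an edge between the other two corners. The other diagonal is a loop at $x$ that gives an edge of $\Gamma_x$ with the same ends. So $\Gamma_x$ is unchanged.
\item {\em Two consecutive corners.} Then $\Phi$ is unchanged. One side of the quadrilateral is a loop at $x$, and the opposite side is an edge $e$ of $\Gamma_x$. The flip moves one end of the edge given by the loop from one end of $e$ to the other. So $\rho$ drops by at most one.
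\item {\em Three corners.} Exactly one diagonal is a loop at $x$. Contracting the corresponding edge of $\Gamma_x$ gives the multigraph associated with the other diagonal. If $\Phi$ increases, the loop is the new diagonal; then $\Gamma_x(G)$ is a contraction of $\Gamma_x(G')$, and $\rho$ does not drop. Otherwise $\Gamma_x(G')$ arises by contracting one edge of $\Gamma_x(G)$, and $\rho$ drops by at most one.
\item {\em Four corners.} Then $\Phi$ is unchanged. Contracting the edge given by the diagonal turns $\Gamma_x(G)$ and $\Gamma_x(G')$ into the same multigraph. So $\rho$ drops by at most one.
\end{itemize}
This covers all flips.
\end{proof}

We apply the two lemmas to the following triangulations.

\begin{itemize}
\item The {\em tube} $U_n$, for $n\geq3$, has vertices $u_1,\dots,u_n$. Draw $n-2$ disjoint concentric loops, at $u_2,\dots,u_{n-1}$ in this order. Split the annulus between the loops at $u_i$ and $u_{i+1}$ into two faces by two edges $u_iu_{i+1}$. Put $u_1$ and $u_n$ in the two remaining disks and join them to $u_2$ and $u_{n-1}$, respectively. Each vertex has degree at most six and lies on at most four faces.
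\item The {\em flower} $F_n$, for $n\geq 4$, has a {\em center} $x$ joined to $n-1$ vertices of degree one, each enclosed in its own loop at $x$. The region outside these loops is a polygon with $n-1$ sides. Triangulating it makes $\Gamma_x(F_n)$ a tree with $n-1$ leaves and internal nodes of degree three, and every such tree can be obtained. We choose one with diameter at most $2\lceil\log n\rceil$.
\item The {\em garland} $F_{n,k}$, for $3\leq k\leq n$, is obtained from $U_k$, whose vertices we call {\em centers}, by $n-k$ insertions. An insertion doubles an edge $u_iu_{i+1}$, draws a loop at $u_i$ between the two copies, and joins $u_i$ to a new vertex inside the loop. This adds four to the degree of $u_i$ and one to that of $u_{i+1}$. We spread the insertions evenly over $i=1,\dots,k-1$, so that each index receives at most $2n/k$ of them. All degrees are then at most $6+10n/k\leq16n/k$.
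\end{itemize}

\begin{lemma} \label{le:radius-lower}
For every $n$-vertex triangulation $M$ there is a $k$ such that transforming $M$ into $F_{n,k}$ takes at least $4n-O\big(\frac{n\log\log n}{\log n}\big)$ flips.
\end{lemma}

\begin{proof}
Assume $n\geq16$, and let $d_1\geq\dots\geq d_n$ be the degrees of $M$. Set $L=\lceil\log n\rceil$ and $\tau=\lfloor\log n/\log L\rfloor$. The degrees sum to less than $6n$, so for some $t\in\{0,\dots,\tau-1\}$ we have
\[
\sum_{L^t<j\leq L^{t+1}}d_j\leq\frac{6n}{\tau}.
\]
Let $k=L^{t+1}-L^t$, and let $H$ consist of the first $L^t$ vertices of $M$ in this order.

Consider any sequence of flips from $M$ to $F_{n,k}$. Let $X$ be the set of the $k$ vertices that end up as centers, and let $Y=X\setminus H$. The degrees in $M$ of the vertices in $Y$ sum to at most $6n/\tau$, hence
\[
\Phi_Y(M)\leq-(2n-4)+\frac{12n}{\tau}.
\]
In $F_{n,k}$ every face has a corner in $X$, and all but $n-k$ edges have both ends in $X$. Thus $\Phi_X(F_{n,k})\geq2n-3$, and
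\[
\Phi_Y(F_{n,k})\geq 2n-3-2|H|\cdot\frac{16n}{k}=2n-3-\frac{32n}{L-1}.
\]
By Lemma~\ref{le:potential}, the sequence has at least $4n-7-\frac{12n}{\tau}-\frac{32n}{L-1}$ flips.
\end{proof}

\begin{lemma} \label{le:diameter-lower}
Transforming $U_n$ into $F_n$ takes at least $5n-2\lceil\log n\rceil-16$ flips.
\end{lemma}

\begin{proof}
Consider any such sequence of flips, and let $x$ be the vertex that ends up as the center. Delete $x$ from the list $u_1,\dots,u_n$, and let $u$ and $v$ be the first and the last remaining vertex. By Lemmas~\ref{le:potential} and~\ref{le:skeleton}, each flip increases $\Phi_{\{x\}}-\rho$ by at most one.

In $U_n$ the vertex $x$ has at most one loop and lies on at most four faces, so $\Phi_{\{x\}}(U_n)\leq9-2n$. The nodes of $\Gamma_x(U_n)$ are the $n-1$ vertices in the list. Each of its edges, including the one given by a loop at $x$, joins equal or consecutive vertices of the list, and consecutive vertices are always joined. So $\rho(U_n)=n-2$.

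In $F_n$ there are $2n-5$ loops at $x$ and every face has a corner at $x$. So $\Phi_{\{x\}}(F_n)=2n-5$, while $\rho(F_n)\leq2\lceil\log n\rceil$. The number of flips is therefore at least $(2n-5-2\lceil\log n\rceil)-(11-3n)$.
\end{proof}

Lemmas~\ref{le:radius-lower} and~\ref{le:diameter-lower} establish the lower bounds in Theorems~\ref{th:radius} and~\ref{th:diameter}.

\section{Proof of the Upper Bounds} \label{se:upper}

Let $n\geq4$ and $N=n-1$. A plane tree $T$ with $N$ vertices has a single face, with $2N-2$ corners. The {\em cone} $C(T)$ is the triangulation obtained by placing a vertex $a$ in that face and joining it to every corner. We first reach a cone by raising the degree of a vertex, as is done in~\cite{dp}; here we stop before any loop at that vertex appears.

\begin{lemma} \label{le:cone}
Every $n$-vertex triangulation can be transformed into a cone with at most $2n-5$ flips.
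\end{lemma}

\begin{proof}
Some vertex $a$ carries no loop. Indeed, if there are loops, take an inclusion-minimal open disk bounded by a loop. It is not a face, so by minimality it contains a vertex, and by minimality again that vertex has no loop.

At most $2n-5$ faces have no corner at $a$. As long as there is such a face, one of them shares an edge with a face that has a corner at $a$. Flipping that edge creates no loop at $a$ and reduces the number of faces with no corner at $a$ by one. At the end each face has exactly one corner at $a$, since two such corners would give a loop. The faces, glued around $a$ along the edges incident to $a$, form an open disk. Its complement is therefore a plane tree $T$, and the triangulation is $C(T)$.
\end{proof}

Next we turn a cone into a polygon. {\em Select} one corner of each vertex of $T$, and name the vertices $v_0,\dots,v_{N-1}$ in the cyclic order of their selected corners, with indices modulo $N$. Cut the sphere along the $N$ edges from $a$ to the selected corners. The result is a polygon $P$ with corners $v_0,a_0,v_1,a_1,\dots,v_{N-1},a_{N-1}$, where each $a_i$ is a copy of $a$. The other $2N-3$ edges of $C(T)$ are diagonals that triangulate $P$. Conversely, any triangulation of $P$ yields a triangulation of the sphere by gluing the two sides at each $v_i$, and flips in $P$ are flips on the sphere. Shifting the indices cyclically does not change the resulting node of ${\cal M}_n$.

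Let $x_i$ be the number of diagonals at $a_i$. This is the number of unselected corners of $T$ between the selected corners of $v_i$ and $v_{i+1}$, so $\sum_i x_i=N-2$. If $x_i=0$, then $v_iv_{i+1}$ is a diagonal and we call $a_i$ an {\em ear}. If $x_i=1$, then flipping the diagonal at $a_i$ makes $a_i$ an ear. These flips do not interfere with each other, because each face of $C(T)$ contains only one of the corners $a_i$.

We also use a standard fact about triangulated polygons (see~\cite{stt}). Unless all diagonals are incident to a given corner, some flip adds a diagonal at that corner. Hence the {\em fan} at any corner can be reached with at most one flip per diagonal.

\begin{lemma} \label{le:wagner}
Every $n$-vertex cone can be transformed into $\Delta_n$ with at most $2n-5$ flips.
\end{lemma}

\begin{proof}
Select the corners arbitrarily. Let $z_0$, $z_1$, and $z_2$ count the indices with $x_i=0$, $x_i=1$, and $x_i\geq2$, respectively. Since $\sum_ix_i\leq N$, we have $z_2\leq z_0$. With $z_1$ flips, turn each $a_i$ with $x_i=1$ into an ear. Set aside the $z_0+z_1$ ears and transform the remaining polygon into the fan at $v_0$, with at most $2N-3-z_0-z_1$ flips. Each of the other $z_2$ corners $a_i$ now has at most one diagonal, which we flip.

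At this point all the $a_i$ are ears and the polygon $v_0,\dots,v_{N-1}$ is a fan at $v_0$. On the sphere this is $\Delta_n$. We have used at most $2N-3-z_0+z_2\leq2n-5$ flips.
\end{proof}

Lemmas~\ref{le:cone} and~\ref{le:wagner} complete the proof of Theorem~\ref{th:radius}.

To get below twice the radius we connect two cones $C(T_1)$ and $C(T_2)$ by a route that depends on both. For $h=1,2$, root $T_h$ at a vertex of degree one, and order the children of each vertex clockwise, starting after its parent. A {\em leaf} is a vertex without children. Let $\ell_h$ be the number of leaves of $T_h$, and let $m_h=N-\ell_h$. We describe two routes; the first one is short if there are few leaves.

\begin{lemma} \label{le:few}
The cone $C(T_1)$ can be transformed into $C(T_2)$ with at most $3N+\ell_1\ell_2/N$ flips.
\end{lemma}

\begin{proof}
Represent the cones by triangulations $A_1$ and $A_2$ of $P$. Let $c$ be the number of their common diagonals. Let $e$ be the number of corners $a_i$ that are an ear in one triangulation and have exactly one diagonal in the other. Flipping these $e$ diagonals, none of which is common, creates $e$ more common diagonals. The $c+e$ common diagonals cut $P$ into smaller polygons, and in each of them we transform both triangulations into the same fan. The distance between the cones is thus at most
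\begin{equation} \label{eq:cost}
e+2(2N-3-c-e)<4N-(2c+e).
\end{equation}

We now choose $A_1$ and $A_2$. Let $f_h$ and $g_h$ be the numbers of leaves of $T_h$ that are first children and last children, respectively; note that $f_h,g_h\leq m_h$. Walk around $T_h$ from the root, visiting children in order, and select the first corner of each vertex. Then $v_0,\dots,v_{N-1}$ is the preorder of $T_h$, and the following hold.
\begin{itemize}
\item If $v_i$ is not a leaf, then $x_i=0$. This happens for $m_h$ indices.
\item If $v_i$ is a leaf but not a last child, then the walk passes one corner of its parent before reaching $v_{i+1}$, so $x_i=1$. This happens for $\ell_h-g_h$ indices.
\item If $v_{i+1}$ is a leaf and a first child, then its parent is $v_i$, which is not the root since $N\geq3$. The corner following $v_{i+1}$ is an unselected corner of $v_i$, so $v_ia_{i+1}$ is a diagonal. This happens for $f_h$ indices.
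\end{itemize}
Averaging over the $N$ cyclic shifts of $A_2$, we find a shift for which $N(2c+e)$ is at least
\[
2m_1m_2+2f_1f_2+m_1(\ell_2-g_2)+m_2(\ell_1-g_1).
\]
Walking around both trees in the opposite direction gives the same expression with $f$ and $g$ exchanged. For $0\leq t_h\leq m_h$ we have
\[
2t_1t_2-m_1t_2-m_2t_1=(m_1-t_1)(m_2-t_2)+t_1t_2-m_1m_2\geq-m_1m_2.
\]
Applying this with $t_h=f_h$ and with $t_h=g_h$ shows that the mean of the two expressions is at least $m_1m_2+m_1\ell_2+m_2\ell_1=N^2-\ell_1\ell_2$. So one of the choices has $2c+e\geq N-\ell_1\ell_2/N$, and the statement follows from~\eqref{eq:cost}.
\end{proof}

The second route uses edge slides, an operation known from the study of non-crossing trees~\cite{aah}. Let $uv$ and $vw$ be distinct edges that form a corner of a plane tree. A {\em slide} adds the edge $uw$ across that corner and deletes one of the two edges, say $uv$. On the cone a slide costs two flips. The first one flips the edge from $a$ to the corner, which creates $uw$. The second one flips $uv$, which creates the edge from $a$ to the new corner at $w$.

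\begin{lemma} \label{le:many}
The cone $C(T_1)$ can be transformed into $C(T_2)$ with at most $6N-2(\ell_1+\ell_2)$ flips.
\end{lemma}

\begin{proof}
Place points $1,\dots,N$ clockwise on a circle. Assign to them the vertices of $T_1$ in postorder and the vertices of $T_2$ in preorder. With straight edges, each tree is drawn without crossings and with its given embedding. Let $p(j)>j$ be the parent of $j$ in $T_1$, and let $q(j)<j$ be its parent in $T_2$. We regard each vertex as an ancestor of itself.

Suppose that two non-crossing spanning trees on these points each contain two sides of some triangle, and that they differ only in which side is missing. Then they differ by a slide. Indeed, no other edge crosses a side of the triangle, so no other edge enters it.

For $1\leq j\leq N$, let $Z_j$ be the union of the subtree of $T_2$ induced by $\{1,\dots,j\}$ and the subtree of $T_1$ induced by $\{j,\dots,N\}$. Then $Z_1=T_1$ and $Z_N=T_2$. Both $Z_j$ and $Z_{j+1}$ consist of the subtree of $T_2$ on $\{1,\dots,j\}$, the subtree of $T_1$ on $\{j+1,\dots,N\}$, and one edge between them, which we call the {\em bridge}. The bridge is $(j,p(j))$ in $Z_j$ and $(q(j+1),j+1)$ in $Z_{j+1}$.

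Any edge $(y,z)$, where $y$ is an ancestor of $j$ in $T_2$ and $z$ is an ancestor of $j+1$ in $T_1$, can serve as a bridge without creating crossings. To see this, note that each $k$ with $y<k\leq j$ is a descendant of $y$ in $T_2$, so that $q(k)\geq y$; symmetrically, $p(k)\leq z$ whenever $j+1\leq k<z$. Moreover, $q(j+1)$ is an ancestor of $j$ in $T_2$, and $p(j)$ is an ancestor of $j+1$ in $T_1$.

We can therefore go from $Z_j$ to $Z_{j+1}$ by slides. First move the smaller end of the bridge up $T_2$, one edge at a time, from $j$ to $q(j+1)$. Then move the larger end down $T_1$ from $p(j)$ to $j+1$. If $\delta_h$ denotes the depth in $T_h$, the number of these slides is
\[
\big(\delta_2(j)-\delta_2(j+1)+1\big)+\big(\delta_1(j+1)-\delta_1(j)+1\big).
\]
Since $\delta_2(1)=\delta_1(N)=0$, the sum over $j=1,\dots,N-1$ is less than $2N$.

At least $\ell_1+\ell_2-N$ points $j$ are leaves of both trees, and they satisfy $1<j<N$. For such a point, the last slide before $Z_j$ replaces $(q(j),p(j))$ with $(q(j),j)$, and the first slide after $Z_j$ replaces $(j,p(j))$ with $(q(j),p(j))$. Together they replace $(j,p(j))$ with $(q(j),j)$ in the presence of $(q(j),p(j))$, which can be done by a single slide. These pairs of slides are disjoint for distinct $j$, because the first slide of a pair moves the larger end of a bridge and the second one moves the smaller end. Hence $3N-\ell_1-\ell_2$ slides suffice, at two flips each.
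\end{proof}

If $\ell_1+\ell_2\geq\frac{9N}{7}$, then Lemma~\ref{le:many} connects the two cones with at most $\frac{24N}{7}$ flips. Otherwise $\ell_1\ell_2\leq\frac{81}{196}N^2<\frac37N^2$, and Lemma~\ref{le:few} gives the same bound. By Lemma~\ref{le:cone}, any two $n$-vertex triangulations are then at distance at most $2(2n-5)+\frac{24(n-1)}{7}<\frac{52n}{7}$. Theorem~\ref{th:diameter} follows.

\section{Conclusions} \label{se:conclusions}

We have found the radius of ${\cal M}_n$ up to lower-order terms, and we have placed its diameter between $5n-O(\log n)$ and $\frac{52n}{7}$. The leading constant of the diameter remains open. Lemmas~\ref{le:few} and~\ref{le:many} save flips in different ways, and a single route that combines their savings would be a natural next step.

Our arguments do not carry over to simple triangulations. Tubes, flowers, and garlands have loops, and cones have multiple edges. The answer is also different there: Frati's construction~\cite{frati} shows that $\Delta_n$ has eccentricity at least $\frac{7n}{3}-34$ in ${\cal G}_n$, while the results in~\cite{cardinal,mno} show that it is at most $\frac{5n}{2}$. Is $\Delta_n$ asymptotically a center of ${\cal G}_n$, as it is of ${\cal M}_n$? A simple triangulation with eccentricity $2n+o(n)$ in ${\cal G}_n$ would bring the upper bound on the diameter of ${\cal G}_n$ down to $4n+o(n)$.

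\end{document}
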